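\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Str}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}
\setlist[enumerate]{label=(\alph*),itemsep=0pt,topsep=2pt}

\title{Near-Linear Propagation of Cyclic Symmetries\\ in Binary Programs and Its Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

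\begin{document}
\maketitle

\begin{abstract}
Symmetries of a binary program can be handled by fixing the variables whose value is shared by all lexicographically maximal vectors in a subproblem. Van Doornmalen and Hojny find all such fixings in $O(n^3)$ time for cyclic groups whose generator has monotone and ordered cycles, and they ask whether either assumption can be dropped. We lower the running time to $n^{1+o(1)}$, and to the optimal $O(n)$ if the number of different cycle lengths is bounded. We also show that neither assumption can be dropped unless $\mathrm{P}=\NP$: deciding whether a subproblem contains a lexicographically maximal vector is $\NP$-complete for ordered generators and $\Sigma_2^p$-complete for monotone generators. If all cycles have the same length, however, both assumptions can be removed in quasi-polynomial time, and in polynomial time if this length is prime.
\end{abstract}

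\section{Introduction}

Suppose that a binary program in $n$ variables has a symmetry group $\Gamma$. That is, $\Gamma$ consists of permutations of $[n]=\{1,\dots,n\}$, and the action $\gamma(x)=(x_{\gamma^{-1}(1)},\dots,x_{\gamma^{-1}(n)})$ preserves feasibility and the objective value. To keep branch-and-bound from solving equivalent subproblems repeatedly, one may restrict the search to
\[
\X_\Gamma=\{x\in\{0,1\}^n : x\succeq\gamma(x)\text{ for all }\gamma\in\Gamma\},
\]
where $\succeq$ is the lexicographic order. We call the elements of $\X_\Gamma$ \emph{leaders}.

The variables fixed in a subproblem define a \emph{box} $B=\{x\in\{0,1\}^n:\ell\le x\le u\}$ with binary $\ell\le u$. The \emph{feasibility problem} asks whether $B$ contains a leader. \emph{Complete propagation} asks in addition for all entries on which the leaders in $B$ agree, since these can be fixed as well. This article studies both tasks for cyclic groups.

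Their difficulty depends on how the variables are labeled. A cycle is \emph{monotone} if it maps exactly one index to a smaller one, and a permutation is monotone if all its nontrivial cycles are. A permutation is \emph{ordered} if its nontrivial cycles can be listed so that all indices of each cycle precede all indices of the next. Every permutation acquires both properties after a relabeling, but one labeling need not serve all generators of a larger group.

\paragraph{Literature Review}
Lexicographic symmetry breaking goes back to Crawford et al.~\cite{CGLR}. Recognizing leaders is coNP-complete~\cite{BL}, although for abelian groups it becomes polynomial after a suitable relabeling~\cite{LR}. Scheder and Tantow~\cite{ST} show that computing the leader of an orbit is $\NP$-hard already for cyclic groups, when the labeling is unrestricted. These results concern vectors whose entries are all given. Complete propagation in linear time is known for the column permutations of a matrix~\cite{BFR,KPP} and for a single constraint $x\succeq\gamma(x)$; see~\cite{DH2} for an overview.

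For cyclic groups, the strongest result known to us is due to van Doornmalen and Hojny~\cite{DH}. They treat subgroups of $\gen{\tilde\gamma}$ for monotone and ordered $\tilde\gamma$. If the longest cycle has length $\lambda$, they decide feasibility in $O(n\lambda)$ time and propagate completely in $O(n^2\lambda)$ time, which is cubic for a single cycle. They ask for methods that remain complete when one of the two assumptions is dropped.

\paragraph{Contribution}
Our first result brings the running time down to the size of the input, up to a factor $n^{o(1)}$.

\begin{theorem}\label{thm:fast}
Let $\tilde\gamma$ be a monotone and ordered permutation of $[n]$ whose cycles have $\mu$ different lengths, and let $\Gamma\le\gen{\tilde\gamma}$ be given by a generator. Feasibility can be decided in $O(n)$ time. Complete propagation is possible in $O(\mu n)$ time, and also in $n^{1+o(1)}$ time regardless of~$\mu$.
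\end{theorem}

The second result answers the question of~\cite{DH} in the negative for polynomial-time methods, unless $\mathrm{P}=\NP$.

\begin{theorem}\label{thm:hard}
The feasibility problem for $\gen\gamma$ is $\Sigma_2^p$-complete for monotone $\gamma$ and $\NP$-complete for ordered $\gamma$.
\end{theorem}

The third result removes both assumptions when the cycles have equal length. A group is \emph{semiregular} if no element other than the identity fixes an index that the group moves. An example is $\gen\gamma$ whenever all nontrivial cycles of $\gamma$ have the same length.

\begin{theorem}\label{thm:semi}
Let $\Gamma$ be abelian and semiregular, and let $\Omega\le\log_2 n$ be the number of prime factors of $|\Gamma|$, counted with multiplicity. For every labeling, complete propagation is possible in $n^{2\Omega+O(1)}$ time.
\end{theorem}

Section~\ref{sec:prefix} develops a constant-time test for whether a prefix can be completed to a leader. Section~\ref{sec:fast} uses it to prove Theorem~\ref{thm:fast}, and Section~\ref{sec:beyond} proves the other two theorems. Two standard lemmas are proved in Appendix~\ref{app}.

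From~\cite{DH} we take the cycle-by-cycle treatment of stabilizers and the idea of completing a prefix by lower bounds. Lemma~\ref{lem:words} adapts classical facts on necklaces~\cite{CRSSM,Duval}. Our reductions encode truth values by residues modulo primes, in the manner of~\cite{ST}.

\paragraph{Basic Definitions and Notation}
A \emph{fixing} is a pair $(j,\beta)\in[n]\times\{0,1\}$. A set of vectors \emph{supports} it if one of them has $x_j=\beta$. Complete propagation thus means finding the fixings supported by $\X_\Gamma\cap B$. Indices fixed by all of $\Gamma$ play no role in any comparison and may be discarded. Running times refer to the word RAM.

We regard vectors as words. We write $w[i..j]$ for a factor, $w[i..]$ for a suffix, $|w|$ for the length, and $w^\omega$ for $www\cdots$. Words of different lengths are compared lexicographically on the length of the shorter one. The symbol $\le$ is entrywise, so $v\le w$ implies $v\preceq w$. The $j$th unit vector is $e_j$. A word $P$ of length $k$ \emph{fits} if $\ell[1..k]\le P\le u[1..k]$.

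\section{Completion of Individual Prefixes}\label{sec:prefix}

In this section and in Section~\ref{sec:single}, $d$ is a divisor of $n$ and $\Gamma$ consists of the rotations by multiples of~$d$. Every subgroup of $\gen{(1,\dots,n)}$ has this form. A \emph{shift} is a positive multiple of $d$.

A word $w$ is \emph{admissible} if $w[s+1..]\preceq w$ for all shifts $s<|w|$. It is \emph{strict} if it is finite and all these inequalities are strict. For $d=1$, these are the prenecklaces and Lyndon words over the reversed alphabet. Let $\per(w)$ be the smallest shift $p$ such that $w_i=w_{i-p}$ for all $p<i\le|w|$. An admissible word is strict if and only if $\per(w)\ge|w|$. Strict words of length $n$ are leaders.

\begin{lemma}\label{lem:words}
Let $w$ be a finite admissible word, $p=\per(w)$ and $k=|w|+1$.
\begin{enumerate}
\item\label{w:ext} Let $\beta\in\{0,1\}$. If $p\ge k$, then $w\beta$ is strict. If $p<k$, then $w\beta$ is admissible if and only if $\beta\le w_{k-p}$. It satisfies $\per(w\beta)=p$ if $\beta=w_{k-p}$, and it is strict if $\beta<w_{k-p}$.
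\item\label{w:root} If $p\le|w|$, then $w[1..p]$ is strict.
\item\label{w:pow} If $v$ is a prefix of $w$ and $|v|$ is a shift, then $w\preceq v^\omega$.
\item\label{w:lead} A word $x$ of length $n$ is a leader if and only if $x^\omega$ is admissible. In this case $\per(x)$ divides $n$, and the shifts that fix $x$ are the multiples of $\per(x)$.
\item\label{w:over} Let $L$ be strict. If $|V|<|L|$ is a shift and $V\succeq L$, then $VL\succ L$. Two occurrences of $L$ whose distance is a shift do not overlap.
\end{enumerate}
\end{lemma}

For $y\in\{0,1\}^n$, define the \emph{threshold}
\[
M(y)=\max\bigl\{(y[s+1..n])^\omega : s=0,d,\dots,n-d\bigr\},
\]
and call each $s$ attaining the maximum a \emph{maximizer} of $y$.

\begin{lemma}\label{lem:thr}
Every leader $x\ge y$ satisfies $x^\omega\succeq M(y)$. If $x$ is strict, then $x\succ M(y)$, unless $x=y$ and $0$ is the only maximizer. Conversely, if $0$ is the only maximizer, then $y$ is strict.
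\end{lemma}
\begin{proof}
Let $v=x[s+1..n]$ for a shift $s<n$. As $x^\omega$ is admissible, $vx^\omega\preceq x^\omega$, and iterating gives $v^\omega\preceq x^\omega$. Since $x\ge y$, the first statement follows. If $x=M(y)[1..n]$, then $x$ has period $n-s$ for every maximizer $s$. For strict $x$ this forces $s=0$ and $x=y$.

Finally, let $v=y[s+1..n]$ for a shift $s<n$. By iteration, $vy^\omega\succeq y^\omega$ implies $v^\omega\succeq y^\omega$. So if $0$ is the only maximizer, then $y$ is a leader fixed by no shift below $n$. It is strict by Lemma~\ref{lem:words}\ref{w:lead}.
\end{proof}

We say that a word $P$ of length $k\le n$ \emph{passes} for $y$ if it is admissible and either it is strict or
\[
P\,y[k+1..n]\prec (P[1..p])^\omega,\qquad\text{where }p=\per(P).
\]
Above the threshold, this one comparison decides whether $P$ can be completed.

\begin{lemma}\label{lem:pass}
Let $P\ge y[1..k]$ be a word of length $k\le n$ with $P\succ M(y)$, and let $z=P\,y[k+1..n]$. The following are equivalent: \textup{(i)} $P$ is a prefix of a strict word $x\ge y$ of length $n$; \textup{(ii)} $P$ passes for $y$; \textup{(iii)} $z$ is strict.
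\end{lemma}
\begin{proof}
Assume (i), and suppose that $P$ is not strict. Let $W=(P[1..p])^\omega$ with $p=\per(P)<k$. Lemma~\ref{lem:words}\ref{w:pow} and strictness of $x$ give $x\prec W$. Since $z\le x$, we obtain (ii).

Assume (ii). By Lemma~\ref{lem:words}\ref{w:ext}, $z$ has a strict prefix of some length $k'\ge k$, which settles all shifts below~$k'$. For a shift $s$ with $k'\le s<n$, let $v=z[s+1..n]=y[s+1..n]$. Then $v^\omega\preceq M(y)\prec P$. Hence $v\prec P$, or $v$ is a proper prefix of $P$. In the second case, Lemma~\ref{lem:words}\ref{w:pow} gives $P\preceq v^\omega$, a contradiction. So (iii) holds. Clearly (iii) implies (i).
\end{proof}

To carry out such comparisons quickly, we use the following data structure.

\begin{lemma}\label{lem:lce}
After preprocessing $\ell$ in $O(n)$ time, further binary words can be stored letter by letter, in constant time per letter, with the following guarantee. The longest common prefix of a factor of $\ell$ with a factor of $\ell$ or of a stored word can be determined in constant time.
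\end{lemma}

Below, $y$ differs from $\ell$ in at most one entry, and every tested word $P$ is a concatenation of a bounded number of such factors and single letters. We maintain admissibility and $p=\per(P)$ by Lemma~\ref{lem:words}\ref{w:ext}. Passing is then tested in constant time: compare $y[k+1..]$ with the last $p$ letters of $P$, and if they agree, compare $y[k+p+1..]$ with $y[k+1..]$. We can also compare $v^\omega$ and $w^\omega$ for suffixes $v,w$ of $y$ in constant time, since they compare as $vw$ and $wv$ do.

Let $\Str$ be the set of strict words in $B$, and let $M=M(\ell)$. Define
\[
z^k=M[1..k-1]\,1\,\ell[k+1..n]\qquad\text{and}\qquad K=\{k\in[n]: M_k=0,\ z^k\in\Str\}.
\]

\begin{lemma}\label{lem:scan}
Every $x\in\Str\setminus\{\ell\}$ first differs from $M$ at some $k\in K$, and $x\ge z^k$. The set $K$ can be computed in $O(n)$ time, and so it can be decided in $O(n)$ time whether $\Str$ is empty.
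\end{lemma}
\begin{proof}
The first statement follows from Lemmas~\ref{lem:thr} and~\ref{lem:pass}. Compute $M$ and store $M[1..n]$. Read it from left to right as long as the prefix fits and is admissible. Whenever $M_k=0$ and $u_k=1$, test whether $M[1..k-1]\,1$ passes for $\ell$. Strictness of $\ell$ is checked by Lemma~\ref{lem:words}\ref{w:ext}.
\end{proof}

\begin{lemma}\label{lem:greedy}
Let $z\in\Str$ agree with $\ell$ after position $k$, and let $U$ be the largest word in $\Str$ with prefix $z[1..k]$. Then $U[1..q]\,\ell[q+1..n]$ is strict for every $q\ge k$. If $z[1..k]$ consists of a bounded number of stored factors and letters, and $\per(z[1..k])$ is known, then the rest of $U$ can be computed and stored in $O(n-k+1)$ time.
\end{lemma}
\begin{proof}
For $q=k+1,\dots,n$, raise $z_q$ to $1$ if $\ell_q<u_q$ and $z[1..q-1]\,1$ passes for $\ell$. If $z$ is strict before such a step, then $z[1..q-1]\,1\succ z\succeq M$, so Lemma~\ref{lem:pass} applies. It shows that $z$ stays strict, and that $z_q$ is raised exactly if some word in $\Str$ begins with $z[1..q-1]\,1$.
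\end{proof}

\section{Propagating Monotone and Ordered Generators}\label{sec:fast}

We first treat one cycle and then combine the cycles. The second part needs to know which fixings are supported only by leaders with a nontrivial stabilizer, so we keep track of these separately.

\subsection{Rotations of a Single Cycle}\label{sec:single}

\begin{example}
Let $n=10$ and $d=1$, and fix $x[1..3]=100$. The largest strict leader in the box is $1001001000$. The fixing $(6,1)$ is supported by the leader $1000010000$ and by no strict leader.
\end{example}

\begin{proposition}\label{prop:single}
In $O(n)$ time one can compute the fixings supported by $\Str$, together with a list of at most three non-strict leaders in $B$, such that every fixing supported by $\X_\Gamma\cap B$ is supported by $\Str$ or by the list. If $\Str$ is empty, then $B$ contains at most one leader.
\end{proposition}

This gives complete propagation in $O(n)$ time for every subgroup of $\gen{(1,\dots,n)}$. The difficult fixings are those of the form $(j,1)$, for which Lemma~\ref{lem:scan} would need linear time each. We decide most of them in constant time by comparing their thresholds with the largest word in $\Str$. The remaining ones force a periodic structure that lets us amortize their cost.

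\begin{proof}[Proof of Proposition~\ref{prop:single}]
Compute $M$ and $K$. If $\Str$ is empty, go to Step~5. Otherwise compute and store the largest word $b\in\Str$, with the values of $\per$ for all its prefixes. If $K$ is empty, then $b=\ell$. If not, apply Lemma~\ref{lem:greedy} to $z^{\min K}$.

\step{Step 1: Fixings to zero.}
By Lemma~\ref{lem:scan}, $\Str$ supports $(j,0)$ if and only if some $z^k$ with $k\in K$ does, or $\ell$ is strict and $\ell_j=0$. The entry $z^k_j$ equals $M_j$, $1$ or $\ell_j$ according as $k>j$, $k=j$ or $k<j$. So only the smallest and the largest $k\in K$ have to be inspected.

\step{Step 2: Reduction to critical entries.}
It remains to decide, for each $j$ with $b_j=0$ and $u_j=1$, whether $j$ has a \emph{witness}, that is, a word $x\in\Str$ with $x_j=1$. Write $y=\ell+e_j$. Every witness satisfies $M(y)\preceq x\preceq b$.

For each shift $s<n$, we have $\ell[s+1..]\le b[s+1..]\prec b$. Let $m_s$ be the first position at which $\ell[s+1..]$ and $b$ differ. Then $\ell_{s+m_s}=0$ and $b_{m_s}=1$.

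Call $j$ \emph{critical at $t$} if $M(y)$ and $b$ first differ at a position $t<j$, where $b_t=1$ and $\ell_t=0$, and $b[1..t]$ does not pass for $y$. In this case we write $L=b[1..t-1]\,0=M(y)[1..t]$. The word $L$ is strict by Lemma~\ref{lem:words}\ref{w:ext}. Every witness begins with $L$, because Lemma~\ref{lem:pass} excludes the prefix $b[1..t]$.

\begin{claim}\label{cl:crit}
Let $j$ be critical at $t$. Then $b$ and $\ell$ agree on the positions $t+1,\dots,j-1$. Every maximizer $s$ of $y$ with $0<s<j$ satisfies
\begin{equation}\label{eq:hard}
t\le s<j<2t,\qquad y[s+1..s+t]=L,\qquad j=s+m_s.
\end{equation}
\end{claim}
\begin{proof}[Proof of claim]
Let $P=b[1..t]$. Since $P$ does not pass for $y$, we have $p=\per(P)<t$ and $P\,y[t+1..]\succeq W$, where $W=(P[1..p])^\omega$. On the other hand, $P\succ M(y)\succeq M$ and $P$ is a prefix of $b$. So $P$ passes for $\ell$, that is, $P\,\ell[t+1..]\prec W$. As $y$ and $\ell$ differ only at $j$, both agree with $W$ on $t+1,\dots,j-1$. The same holds for $b$, because $\ell\le b\preceq W$.

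Let $s$ be a maximizer with $0<s<j$. The word $M(y)$ has period $n-s$ and begins with the strict word~$L$. Hence $n-s\ge t$ and $y[s+1..s+t]=L$. If $s<t$, then $y[s+1..t]\le L[s+1..t]\prec L$, which is impossible. So $s\ge t$.

Let $s_0$ be the smallest multiple of $p$ with $s_0\ge t$, so that $s_0<t+p<2t$. Suppose that $j>s_0$. We distinguish three cases.

If $s<s_0$, then $y[s+1..s_0]=W[s+1..s_0]$ is a proper suffix of $P[1..p]$. It is also a prefix of $L$, hence of $P[1..p]$. This contradicts Lemma~\ref{lem:words}\ref{w:root}.

If $s=s_0$, then $P\,y[t+1..]$ agrees with $W$ up to position $s$. It continues with $L$, whereas $W$ continues with $P\succ L$. So $P$ passes for $y$, a contradiction.

If $s>s_0$, then $y[s_0+1..]$ begins with $W[1..s-s_0]\,L$. This word exceeds $L$: for $s-s_0\ge t$ it begins with $P$, and otherwise Lemma~\ref{lem:words}\ref{w:over} applies. This contradicts $M(y)[1..t]=L$.

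Thus $j\le s_0<2t$. In particular $j-s<t$, so $y[s+1..j]=b[1..j-s]$ and $j=s+m_s$.
\end{proof}

We now process all $j$ without computing $M(y)$ from scratch. If $s<j<s+m_s$ for some shift $s$, then $y[s+1..]\succ b$ and $j$ has no witness. One sweep finds all such $j$, and we discard them. Fix a maximizer $s^*$ of $\ell$. For each remaining $j$, let
\[
S_j=\{0,s^*\}\cup\{s: s+m_s=j\},\qquad T=\max\{(y[s+1..n])^\omega: s\in S_j\}.
\]
Then $M\preceq T\preceq M(y)$, and the sets $S_j$ have total size $O(n)$. Writing $T=v^\omega$, we can compare $T$ with $b$ in constant time, since $T\succeq b$ whenever $v$ is a prefix of $b$.

If $T[1..j-1]\succeq b[1..j-1]$, then a witness would agree with $b$ before $j$ and exceed it at $j$. So there is none. Otherwise $T$ begins with $L=b[1..t-1]\,0$ for some $t<j$ with $b_t=1$.

Then $M(y)$ begins with $L$ as well. Indeed, for a shift $s\notin S_j$ we have $j\notin\{s+1,\dots,s+m_s\}$, so both $y[s+1..]$ and $\ell[s+1..]$ begin with $b[1..m_s-1]\,0$. From $M\preceq T$ we get $m_s\le t$.

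If $b[1..t]$ passes for $y$, then Lemma~\ref{lem:pass} provides a witness. If it does not and $\ell_t=1$, there is no witness. Otherwise $j$ is critical at $t$. A maximizer $s\ge j$ gives $M(y)\preceq M\preceq T$, and all other maximizers lie in $S_j$ by Claim~\ref{cl:crit}. Therefore $T=M(y)$.

If $T=M$, we hand $j$ to Step~3. If $T\ne M$, all maximizers are smaller than $j$ and belong to $S_j$. If $0$ is the only one, then $y$ is a witness by Lemma~\ref{lem:thr}. Otherwise we have found a maximizer satisfying~\eqref{eq:hard}, and we hand $j$ to Step~4.

\step{Step 3: Entries with $M(y)=M$.}
A witness first differs from $M$ at some $k\in K$. One with $k\ge j$ exists if and only if $j\in K$, or $M_j=1$ and $j<\max K$. One with a given $k<j$ exists if and only if $P=z^k[1..k]$ passes for $y$.

Let $f_k=k$ if $P$ is strict. Otherwise let $f_k$ be the first position at which $z^k$ differs from $W=(P[1..\per(P)])^\omega$. If $f_k<j$, then $P$ passes for $y$. If $f_k>j$, it does not, because $W_j=\ell_j=0<y_j$. So it suffices to know $\min_{k\in K}f_k$ and to test the pairs $(k,j)$ with $j=f_k$. This takes $O(n)$ time in total.

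\step{Step 4: Entries satisfying~\eqref{eq:hard}.}
Fix $t$. Let $j_1,\dots,j_r$ be the entries of this step that are critical at $t$, with maximizers $s_1<\dots<s_r$. For every $i$ and every shift $\sigma$,
\begin{equation}\label{eq:below}
t\le\sigma<s_i\quad\Longrightarrow\quad \ell[\sigma+1..s_i]\prec L .
\end{equation}
Otherwise Lemma~\ref{lem:words}\ref{w:over} would show that $M(\ell+e_{j_i})$ exceeds $L$.

This has two consequences. First, $j_i\le s_{i+1}$, since otherwise $\ell[s_i+1..s_{i+1}]$ would be a prefix of $L$. Second, a strict word that begins with $L$ and has length at most $s_r$ remains strict when it is extended to length $s_r$ by the entries of $\ell$. We may therefore apply Lemma~\ref{lem:greedy}, with $s_r$ in place of $n$, to $L\,\ell[t+1..s_r]$. In $O(s_r-t+1)$ time, this yields the largest strict word $U$ of length $s_r$ that fits and begins with $L$.

Consider $j=j_i$, and write $s=s_i$ and $T=M(y)=v^\omega$ with $v=y[s+1..n]$. Let $x$ be a witness. It begins with $L$, and $x\ge y$ together with admissibility gives $x[s+1..s+t]=L$. The prefix $x[1..s]$ is strict: shifts below $t$ are settled within $L$, and the others by Lemma~\ref{lem:words}\ref{w:over}. Hence
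\begin{equation}\label{eq:between}
T[1..s]\preceq x[1..s]\preceq U[1..s].
\end{equation}
By Lemma~\ref{lem:thr}, $x\succ T$. Let $k$ be the position of the first difference.

Suppose first that $k>s+t$, so that $T[s+1..s+t]=L$. If $|v|=s$, then $x$ begins with $v$ and $x\preceq T$, which is false. Otherwise the occurrences of $L$ in $T$ after $s$ and after $|v|$ letters do not overlap. As $s<2t$ and $|v|\ge t$, we get $|v|\ge s+t$. Since $2s>j$, this means
\[
\ell[2s+1..2s+t]=L.
\]
Call $j$ \emph{exceptional} if this equation holds. For such $j$, the word $M$ begins with $L$, so $t$ is the first position at which $M$ and $b$ differ. The occurrences of $L$ at the offsets $2s\in[2t,4t)$ do not overlap. Hence there are at most two exceptional entries altogether. We decide each of them in $O(n)$ time by applying Lemma~\ref{lem:scan} to the box with lower bound $y$.

Now let $j$ be non-exceptional, so that $k\le s+t$. By Lemma~\ref{lem:pass}, a witness exists if and only if one of the \emph{candidates}
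\[
T[1..k-1]\,1\quad(k\le s,\ T_k=0)\qquad\text{or}\qquad T[1..s]\,L
\]
fits, exceeds $T$ and passes for $y$. The last candidate is needed only if $T[1..s]$ is strict, and then it is admissible with $\per(T[1..s]\,L)=s$.

Let $c>t$ be the first position at which $T[1..s]$ and $U[1..s]$ differ, or $c=s+1$ if they agree. If $c\le s$ and $T_c=1$, there is no witness by~\eqref{eq:between}. Otherwise \eqref{eq:between} shows that only $k\ge c$ matters. The prefix $T[1..c-1]=U[1..c-1]$ fits, is admissible, and has a known value of $\per$. We continue reading $T$ from there, try the candidates in order in constant time each, and stop at the first success.

\begin{claim}\label{cl:short}
If $i\ge4$, $c\le s_{i-3}$ and $T_c=0$, then the first candidate $P=U[1..c]$ passes for $y$.
\end{claim}
\begin{proof}[Proof of claim]
The word $Z=P\,\ell[c+1..s_r]$ is strict by Lemma~\ref{lem:greedy}. Suppose that $P$ does not pass for~$y$. Then $\sigma=\per(P)$ satisfies $t\le\sigma<c$, and $P\,y[c+1..]\succeq(P[1..\sigma])^\omega\succeq Z$. The outer words agree up to position $s_i$. Therefore
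\begin{equation}\label{eq:alive}
Z_q=L_{q-\sigma}\qquad\text{for }\sigma<q\le s_i.
\end{equation}
Put $\delta=s_{i-1}-s_{i-2}$ and $m=j_{i-1}-s_{i-1}\le s_i-s_{i-1}$. For $m<h\le t-\delta$, the position $s_{i-1}+h$ lies after $j_{i-1}$ and $j_{i-2}$. So \eqref{eq:hard} gives $L_h=\ell_{s_{i-1}+h}=L_{h+\delta}$. In other words, $L[m+1..t]$ has period $\delta$.

Let $a=s_{i-3}$ and $s_i-\delta<q\le s_r$. Then $q>s_{i-2}\ge j_{i-3}$, which gives $Z_q=\ell_q=L_{q-a}$. Moreover, $m<q-a<q-\sigma<t$. Thus both $L_{q-a}$ and $L_{q-\sigma}$ have period $\delta$ on this range of $q$. By~\eqref{eq:alive} they agree on its first $\delta$ values, hence on all of it. So $Z[\sigma+1..s_r]$ is a prefix of $L$, contradicting the strictness of $Z$.
\end{proof}

By Claim~\ref{cl:short}, the entry $j_i$ costs $O(1+s_i-s_{i-3})$ time, where $s_h=t$ for $h\le0$. The total for one value of $t$ is $O(s_r-t+1)$. We have $b_t>\ell_t$, while $b$ and $\ell$ agree on $t+1,\dots,s_r$ by Claim~\ref{cl:crit}. So the intervals $[t,s_r]$ for different $t$ are disjoint, and Step~4 takes $O(n)$ time.

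\step{Step 5: Non-strict leaders.}
Let $x\in B$ be a non-strict leader. By Lemma~\ref{lem:words}, $x=w^{n/p}$ with $w$ strict and $p=|w|\le n/2$. If $x$ agrees with $\ell$ on the last $p$ positions, then $x^\omega\preceq M\preceq x^\omega$. Hence $x=M[1..n]$, which is the first word on our list.

Otherwise $x_j>\ell_j$ for some $j>n-p$. Then $x-e_j\in\Str$. Indeed, its prefix of length $j$ is strict by Lemma~\ref{lem:words}\ref{w:ext}, and each shift $s\ge j$ leaves a proper suffix of $w$. This proves the last sentence of the proposition. It also shows that $x$ is needed on the list only if $j$ is the only such position and has no witness. Assume this. Then $b_j=0$, and $y=\ell+e_j$ has threshold $x^\omega$ and maximizer $n-p$.

If $x\succ b$, then $x\succ b\succeq x-e_j$, so $b[1..j-1]=x[1..j-1]$. Hence $p=\per(b[1..\lfloor n/2\rfloor])$ and $x=(b[1..p])^{n/p}$. This is the second word.

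If $x\prec b$, the first difference is at some $t<j$. As $j$ has no witness, it is critical at $t$. The prefix $L=x[1..t]$ is strict, so $t\le p$, and \eqref{eq:hard} gives $n-p<2t\le2p$. Hence $p=n/2$ and $j=n/2+m_{n/2}$. So $x$ is the square of $y[n/2+1..n]$ for this one value of $j$, which is the third word.

Each of the three words, if defined, is constructed in $O(n)$ time. We keep it if it is a non-strict leader in $B$, which Lemma~\ref{lem:words} lets us check in $O(n)$ time.
\end{proof}

\subsection{Several Cycles of Different Lengths}\label{sec:several}

Let $\tilde\gamma$ be ordered, with cycles of lengths $n_1,\dots,n_m$ in this order. Write $x^c$ and $B^c$ for the restrictions of $x$ and $B$ to cycle $c$. Let $\pi(x^c)$ be the least positive $k$ such that $\tilde\gamma^k$ fixes $x^c$. The following observation underlies the algorithm of~\cite{DH} and does not need monotonicity.

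\begin{observation}\label{obs:chain}
Given $x$ and $D_1$, put $D_{c+1}=\lcm(D_c,\pi(x^c))$. The elements of $\gen{\tilde\gamma^{D_1}}$ that fix $x^1,\dots,x^{c-1}$ form the group $\gen{\tilde\gamma^{D_c}}$. Hence $x$ is a leader for $\gen{\tilde\gamma^{D_1}}$ if and only if each $x^c$ is a leader for $\gen{\tilde\gamma^{D_c}}$.
\end{observation}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
Write $\Gamma=\gen{\tilde\gamma^{D_1}}$, where $D_1$ divides $\lcm(n_1,\dots,n_m)$. We store such exponents, called \emph{states}, by their prime factorizations. The state $D_1$ is the least common multiple of the numbers $\gcd(a_c,n_c)$, where the given generator rotates cycle $c$ by $a_c$.

In state $D$, the group acts on cycle $c$ by the rotations by multiples of $d=\gcd(D,n_c)$. For a leader $x^c$, we have $\per(x^c)=\lcm(d,\pi(x^c))$. Let $\varphi_c(d)=n_c$ if $B^c$ contains a strict word. If it contains a leader but no strict word, this leader is unique, and we let $\varphi_c(d)$ be its value of $\per$. Otherwise $\varphi_c(d)$ is undefined. Proposition~\ref{prop:single} evaluates $\varphi_c(d)$ in $O(n_c)$ time.

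Call $D$ \emph{viable at $c$} if $B^c\times\dots\times B^m$ contains a leader for $\gen{\tilde\gamma^D}$. Every state is viable at $m+1$, and multiples of viable states are viable. Every leader in $B^c$ has $\per(x^c)\mid\varphi_c(d)$, with equality for at least one. By Observation~\ref{obs:chain}, $D$ is therefore viable at $c$ if and only if $\varphi_c(d)$ is defined and $\lcm(D,\varphi_c(d))$ is viable at $c+1$. Following this recursion to the end is a \emph{run}, and it takes $O(n)$ time. The \emph{main run} starts with $D_1$ at the first cycle and decides feasibility.

Suppose that it succeeds, with states $D_1,D_2,\dots$. Then $x^c\in B^c$ extends to a leader in $B$ if and only if
\begin{equation}\label{eq:proj}
x^c\text{ is a leader for }\gen{\tilde\gamma^{D_c}}\quad\text{and}\quad\lcm(D_c,\pi(x^c))\text{ is viable at }c+1.
\end{equation}
For sufficiency, choose leaders attaining $\varphi$ on the earlier cycles. For necessity, note by induction that the states which Observation~\ref{obs:chain} assigns to any leader in $B$ divide those of the main run.

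All strict words in $B^c$ satisfy~\eqref{eq:proj}, and so does the unique leader if there is no strict word. What remains are the at most three listed leaders of each cycle that also contains a strict word. Each needs one additional run. Such a cycle has $n_c\nmid D_c$, as otherwise all words are strict, and it has $n_c\mid D_{c+1}$. So these cycles have different lengths, and there are at most $3\mu$ additional runs. This proves the bound $O(\mu n)$.

For the second bound, let $\tau$ be the largest number of divisors of a cycle length. Then $\tau=n^{o(1)}$, see \cite[Theorem~315]{HW}, and $\mu\le\sqrt{2n}$. Compute $\varphi_c(d)$ for all $c$ and all $d\mid n_c$ in $O(\tau n)$ time. Represent each additional run by its table of the values $\gcd(D,\lambda)$ for the $\mu$ cycle lengths $\lambda$. We advance all runs together. For each $\lambda$ and each $d\mid\lambda$, we keep a doubly linked list of the runs whose entry at $\lambda$ is $d$.

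At cycle $c$, collect the runs in those lists $(n_c,d)$ for which $\varphi_c(d)$ is undefined or differs from $d$. All other runs are unaffected. A collected run either fails or gains the prime powers that divide $\varphi_c(d)$ but not $d$. For each such power of a prime $q$, multiply by $q$ the entries at all lengths divisible by this power, using a precomputed list of these lengths. Every entry grows at most $\log_2 n$ times. So there are $O(\mu^2\log n)=O(n\log n)$ table operations in total, each taking $O(\log n)$ time. The running time is $O(\tau n+n\log^2 n)=n^{1+o(1)}$.
\end{proof}

\section{Propagating Generators That Are Not Monotone or Not Ordered}\label{sec:beyond}

\subsection{Cycles of Equal Length}

Under an arbitrary labeling, the facts about words from Section~\ref{sec:prefix} are no longer available. Instead we enumerate prefixes and show that only few can be enumerated before a leader appears.

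\begin{proof}[Proof of Theorem~\ref{thm:semi}]
Discard the indices fixed by $\Gamma$. As $|\Gamma|\le n$, we can list the group. Complete propagation reduces to $2n$ feasibility problems, so we consider one of these.

For a word $P$ of length $k$ that fits, put $\bar P=P\,\ell[k+1..n]$. Call $P$ a \emph{node} if $\gamma(\bar P)[1..k]\preceq P$ for all $\gamma\in\Gamma$. Say that $\gamma$ is \emph{tied} at $P$ if equality holds. Lowering entries can only lower their images. Hence all prefixes of nodes, and of leaders in $B$, are nodes. If only the identity is tied at a node $P$, or if $k=n$, then $\bar P$ is a leader.

We generate the nodes by increasing length. We stop when one of these two events occurs or when no node is left. It suffices to show that there are at most $n^{2\Omega}$ nodes of length $k$, provided that every node of length at most $k$ has a tied element other than the identity.

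For $\Delta\le\Gamma$, call a set of nodes of equal length at most $k$ a \emph{$\Delta$-family} if the following holds. Whenever two members first differ at $i$ and differ at a position $a$, every $a'$ in the orbit $\Delta a$ satisfies $a'\ge i$ and $\ell_{a'}=0$. The set of all nodes of length $k$ is an $\{\id\}$-family. We prove by induction that a $\Delta$-family $\mathcal F$ has at most $n^{2r}$ members, where $r$ is the number of prime factors of $|\Gamma|/|\Delta|$.

If $\mathcal F$ is nonempty, then $|\mathcal F|-1$ is the number of words $R$ such that both $R0$ and $R1$ are prefixes of members. For each such $R$, let $i=|R|+1$, and choose $\gamma\ne\id$ tied at $R1$. Then $\overline{R1}$ has the entry $1$ at $\gamma^{-1}(i)$. If $\gamma\in\Delta$, then semiregularity and the family property give $\gamma^{-1}(i)>i$ and $\ell_{\gamma^{-1}(i)}=0$, so this entry would be $0$. Thus $\gamma\notin\Delta$. In particular, $|\mathcal F|\le1$ if $\Delta=\Gamma$.

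Group the nodes $R1$ by the pair $(i,\gamma)$. Take two nodes from one group, and let $A\subseteq[i]$ be the set of positions at which they differ. Since $\gamma$ is tied at both, $a\in A$ implies $\gamma^{-1}(a)\in A$. So $A$ is invariant under~$\gen\gamma$. The two nodes are prefixes of members of $\mathcal F$, which also differ on $A$ and have the same first difference. As $\Gamma$ is abelian, the orbit of $a\in A$ under $\gen{\Delta,\gamma}$ is the union of the $\Delta$-orbits of the elements of $\gen\gamma a\subseteq A$. Each group is therefore a $\gen{\Delta,\gamma}$-family. By induction,
\[
|\mathcal F|\le 1+n(|\Gamma|-1)\,n^{2(r-1)}\le n^{2r}.\qedhere
\]
\end{proof}

\subsection{Cycles of Arbitrary Lengths}

We prove the two parts of Theorem~\ref{thm:hard} separately. In both, the entries of a cycle are named by the elements of a cyclic group on which $\gamma$ acts by adding a generator. The labeling is specified by listing the entries in order. When $x$ is compared with an image, we say that $x$ \emph{wins} or \emph{loses} at the first entry where they differ.

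\begin{proposition}
The feasibility problem for $\gen\gamma$ with monotone $\gamma$ is $\Sigma_2^p$-complete.
\end{proposition}
\begin{proof}
The problem asks whether some $x\in B$ satisfies $x\succeq\gamma^t(x)$ for all $t<n!$, so it lies in $\Sigma_2^p$. Given a 3-CNF formula $\psi(a,b)$, it is $\Sigma_2^p$-complete to decide whether there is an assignment $a$ such that $\psi(a,b)$ is false for all $b$, see~\cite{Stock}. We may assume that every variable occurs in $\psi$.

Give the variables $v$ distinct primes $p_v\ge5$ of polynomial size. An integer $t$ \emph{encodes} true for $v$ if $t\equiv1\pmod{p_v}$, and false if $t\equiv2\pmod{p_v}$. We use the following cycles, with entries numbered from $0$.
\begin{itemize}[itemsep=0pt,topsep=2pt]
\item Each clause has a fully fixed cycle of length $2\prod p_v$, where the product runs over its variables. Entry $h$ equals $1$ exactly if $h=0$, or $h$ is odd and encodes values for these variables that satisfy the clause.
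\item Each existential variable $v$ has a cycle of length $p_v$ with entries $(1,a_v,1,0,\dots,0)$. Only $a_v$ is free.
\item A last cycle has the fixed entries $(0,1)$.
\end{itemize}
List entry $0$ of every clause cycle, then entries $0$ and $1$ of every existential cycle, and then the last cycle. The remaining entries follow, in increasing order within each cycle. Thus $\gamma$ is monotone.

Compare $x$ with $\gamma^{-t}(x)$, which has entry $h+t$ of each cycle in place of entry $h$. On the initial clause entries, $x$ wins or ties. For even $t$, a tie means that $t$ is divisible by all cycle lengths, so $\gamma^t=\id$. For odd $t$, a tie means that $t$ encodes an assignment satisfying $\psi$.

In the latter case, the cycle of an existential variable $v$ compares $(1,a_v)$ with $(a_v,1)$ if $t$ encodes true, and with $(1,0)$ if $t$ encodes false. This is a tie if the encoded value is $a_v$, and $x$ wins otherwise. If all these comparisons are ties, then $x$ loses on the last cycle.

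By the Chinese remainder theorem, every assignment is encoded by an odd $t$. So $x$ is a leader if and only if $\psi(a,b)$ is false for all $b$.
\end{proof}

For ordered generators, the reduction needs a cycle whose leaders have incomparable stabilizers. By Proposition~\ref{prop:single}, a monotone cycle can never force such a choice.

\begin{lemma}\label{lem:gadget}
Let $N\ge29$, $P$ and $Q$ be pairwise coprime. For a cycle $\zeta$ of length $NPQ$, one can construct in polynomial time a labeling and a box containing exactly three leaders for $\gen\zeta$. Their stabilizers are $\gen{\zeta^N}$, $\gen{\zeta^{NP}}$ and $\gen{\zeta^{NQ}}$.
\end{lemma}
\begin{proof}
Let $\zeta$ add $(1,1,1)$ on $\Z_N\times\Z_P\times\Z_Q$. Call $\{h\}\times\Z_P\times\Z_Q$ \emph{layer} $h$. The free entries are
\[
R=\{1\}\times\{0\}\times\Z_Q\qquad\text{and}\qquad C=\{4\}\times\Z_P\times\{0\}.
\]
Fix the layers $0,2,8,10,11,14$ to $1$, and all other entries outside $R\cup C$ to $0$. The labeling begins with
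\[
(0,0,0),\quad(10,0,0),\quad\text{layer }3,\quad R,\quad C,\quad(2,0,0)
\]
and continues arbitrarily.

Compare $x$ with its image $g\mapsto x_{g+(h,a,b)}$. Unless both $h$ and $h+10$ lie in $\{0,1,2,4,8,10,11,14\}$, the vector $x$ wins on one of the first two entries. This leaves $h\in\{0,1,4\}$.

For $h=1$, the vector $x$ wins at once unless $x_{(1,a,b)}=1$. If this entry is $1$, the first two entries are tied. Then layer $3$, $R$, $C$ and $(2,0,0)$ are compared with entries of the layers $4$, $2$, $5$ and $3$, respectively. So a leader that is nonzero on $R$ must vanish on $C$ and equal $1$ on all of $R$. If it does, it wins at $(2,0,0)$.

For $h=4$, the vector $x$ wins at once unless $x_{(4,a,b)}=1$. If this entry is $1$, a leader vanishes on $R$ by the previous paragraph. The comparisons are now with the layers $7$, $5$, $8$ and $6$. So $x$ must equal $1$ on all of $C$, and then it wins at $(2,0,0)$.

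Three vectors remain: the free entries equal to $1$ form the set $\emptyset$, $R$ or $C$. Each of them wins for all $h\neq0$. For $h=0$, the first vector is always fixed. The second is fixed if $a=0$ and wins on $R$ otherwise. The third is fixed if $b=0$ and wins on $C$ otherwise.
\end{proof}

\begin{proposition}
The feasibility problem for $\gen\gamma$ with ordered $\gamma$ is $\NP$-complete.
\end{proposition}
\begin{proof}
Leaders can be recognized in polynomial time by Observation~\ref{obs:chain}, so the problem is in $\NP$. Satisfiability is $\NP$-complete for formulas with at most three literals per clause and at most three occurrences per variable~\cite{Tovey}. Assign distinct primes, at least $29$ and of polynomial size, to all variables and to all occurrences of literals.

Each variable receives the cycle of Lemma~\ref{lem:gadget}. Here $N$ is the prime of the variable, and $P$ and $Q$ are the products of the primes of its positive and negative occurrences. After these cycles, each clause receives a monotone cycle whose length is the product of the primes of its occurrences. Its entries are fixed to $(0,1,0,\dots,0)$. All lengths are products of at most four primes, so the construction is polynomial.

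Apply Observation~\ref{obs:chain} with $D_1=1$. The lengths of the variable cycles are pairwise coprime, so the full rotation group acts on each of them. Choosing a leader there amounts to selecting at most one literal of the variable. The primes of the occurrences of the selected literal then divide the state, and those of the other occurrences do not.

On a clause cycle of length $n_c$, the vector $(0,1,0,\dots,0)$ loses against the rotation that moves its $1$ to the front. It wins against all other nontrivial rotations. It is therefore a leader in state $D$ if and only if $\gcd(D,n_c)>1$. Different clauses use different primes, so this holds exactly if the clause contains a selected literal. Thus the box contains a leader if and only if the formula is satisfiable.
\end{proof}

\paragraph{Conclusion}
For monotone and ordered generators, complete propagation takes almost linear time, and each of the two assumptions is needed for a polynomial algorithm unless $\mathrm{P}=\NP$. Two gaps remain. We have not proved the exact bound $O(n)$ when the number of different cycle lengths is unbounded. For an arbitrarily labeled single cycle whose length has many prime factors, our algorithm is only quasi-polynomial. That case is not $\NP$-hard unless all of $\NP$ can be solved in quasi-polynomial time, but we do not know whether it is polynomial. The algorithms have not been implemented, and we make no claim about their effect on solver performance.

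\appendix
\section{Proofs of Section~\ref{sec:prefix}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:words}]
\ref{w:ext} The comparison for a shift $s<k$ involves the new letter only if $w$ has period $s$, and then it compares $\beta$ with $w_{k-s}$. If $p\ge k$, there is no such $s$. Otherwise $p$ is the smallest one. For any other such $s$,
\[
w[s-p+1..k-p]=w[s+1..k-1]\,w_{k-p}=w[1..k-1-s]\,w_{k-p}.
\]
Admissibility for the shift $s-p$ gives $w_{k-p}\le w_{k-s}$, and all assertions follow.

\ref{w:root} By~\ref{w:ext}, the value of $\per$ along the prefixes of $w$ increases only at strict prefixes. If $\per(w[1..p])<p$, then $w$ has a strict prefix longer than $p$, which forces $\per(w)>p$.

\ref{w:pow} If $w$ first differs from $v^\omega$ at position $q$, then admissibility for the shift $|v|$ gives $w_q\le w_{q-|v|}=(v^\omega)_q$.

\ref{w:lead} The suffixes of $x^\omega$ at shifts are the infinite powers of the images of $x$. This gives the equivalence. No prefix of $x^\omega$ longer than $n$ is strict, so by~\ref{w:ext} the smallest shift that is a period of $x^\omega$ is $\per(x)$. The periods of $x^\omega$ are the rotations fixing $x$, and they are closed under greatest common divisors.

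\ref{w:over} Let $\delta=|V|$. Then $V\succeq L[1..\delta]$ and $L\succ L[\delta+1..]$, so $VL\succ L$. Overlapping occurrences at distance $\delta$ would make $L[\delta+1..]$ a prefix of $L$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lce}]
For a binary word, the suffix tree and a structure that returns the longest common prefix of any two suffixes in constant time can be built in linear time~\cite{Gus}. Apply this to $Z=\ell\,01$.

Cut each stored word greedily into maximal factors of $Z$, by walking down the suffix tree and restarting at the root whenever the next letter cannot be matched. Record the piece containing each letter and one occurrence in $Z$ of each piece. No piece followed by the next letter is a factor of $Z$. Hence a common prefix with a factor of $\ell$ meets at most two pieces, and two queries in $Z$ determine it.
\end{proof}

\end{document}
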